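# Hamiltonian deformations of modular forms: classification, closed formulas and L-values

Claude

*Autonomous unpublished manuscript*

**Abstract.** Keilthy and Raum attach formal deformations of modular forms to forms of weight 4. We extend their theory to forms of all weights $k\ge4$ simultaneously, and classify the resulting deformations by a nonlinear version of Bol's lemma. We give a closed formula for the canonical deformation section and prove convergence for cusp forms. We show that Bogo's accessory-parameter deformation equals the canonical one to all orders, answering a question of Keilthy and Raum. The non-critical integrals in their second-order formula turn out to come from a sign error. In the extended theory, however, the non-critical value $L(f,k+1)$ occurs in a deformation invariant for every level one cuspidal eigenform $f$ of weight $k$.

## 1. Introduction

### 1.1. Previous results

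Bogo [Bo] deformed modular forms on a punctured sphere by varying the accessory parameters. To first order, a form $g$ of weight $l$ changes by $2\tilde hg'+l\tilde h'g$, where $\tilde h$ is the Eichler integral of a cusp form of weight 4.

The best general results I know are those of Keilthy and Raum [KR]. They define deformation cocycles and deformation sections, and their Theorems A, B and C give the following.

- Every first-order cocycle extends to a formal one, and every formal cocycle has a section.
- Brown's totally holomorphic cocycle [Br] yields a deformation cocycle, after discarding all forms except the cusp forms of weight 4.
- Every cocycle is obtained from one inexplicit cocycle by an endomorphism and an equivalence.

These results are formal, and sections are found by solving a coboundary equation at each order. Whether Bogo's deformation belongs to the theory beyond second order is left open [KR, Remark 3.11].

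The paper also asserts that sections are unique and feature non-critical multiple modular values. Both assertions need correction (§5.3). Our proofs use no result of [KR].

### 1.2. Setting

Let $\Gamma\subset \mathrm{SL}_2(\mathbb R)$ be a lattice with a cusp at $\infty$; torsion is allowed. Let $\mathcal O$ be the ring of holomorphic functions on the upper half-plane $\mathbb H$. Write $M_k^{\rm an}$ for the $\Gamma$-invariants of $\mathcal O$ in weight $k$, with no growth condition. It contains the usual spaces $S_k\subset M_k$.

Put $\tau=X/Y$. We identify a function $f$ of weight $l$ with the function $Y^{-l}f(\tau)$ on
$$\mathcal L=\{(X,Y)\in\mathbb C^2:Y\neq0,\ X/Y\in\mathbb H\}.$$
Let $\mathcal O_l=Y^{-l}\mathcal O$ and $\mathcal A=\bigoplus_{l\in\mathbb Z}\mathcal O_l$. The slash action becomes $F|\sigma=F\circ\sigma$. The invariant Poisson bracket $\{F,G\}=F_XG_Y-F_YG_X$ becomes the first Rankin–Cohen bracket (cf. [Z]):
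$$\{Y^{-k}f,Y^{-l}g\}=Y^{-k-l-2}(kfg'-lf'g).\tag{1}$$
Let $V_n\subset\mathcal O_{-n}$ be the homogeneous polynomials of degree $n$. We have Lie algebras
$$\mathfrak d=\bigoplus_{n\ge2}V_n\ \subset\ \mathfrak o=\bigoplus_{n\ge2}\mathcal O_{-n}.$$

Let $R$ be a nonzero quotient of $\mathbb C[[\rho_1,\dots,\rho_s]]$, with maximal ideal $\mathfrak m$. For a vector space $E$, write $E_R$ and $E_{\mathfrak m}$ for the $\mathfrak m$-adic completions of $E\otimes R$ and $E\otimes\mathfrak m$.

For $K\in\mathfrak o_{\mathfrak m}$, put $\operatorname{ad}K=\{K,\cdot\}$ and $e^K=\exp(\operatorname{ad}K)$. This is a Poisson algebra automorphism of $\mathcal A_R$, and it determines $K=\log e^K$. The Baker–Campbell–Hausdorff formula gives groups
$$\mathbb D=\{e^K:K\in\mathfrak d_{\mathfrak m}\}\ \subset\ \mathbb O=\{e^K:K\in\mathfrak o_{\mathfrak m}\}.$$
The group $\mathrm{SL}_2(\mathbb R)$ acts on both by $(T\|\sigma)F=(T(F|\sigma^{-1}))|\sigma$, so that $e^K\|\sigma=e^{K|\sigma}$.

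**Definition.** A *cocycle* is a map $A:\Gamma\to\mathbb D$ with $A_{\gamma\delta}=(A_\gamma\|\delta)A_\delta$. A *section* of $A$ is an element $B\in\mathbb O$ with $B\|\gamma=A_\gamma B$ for all $\gamma\in\Gamma$. The pair $(A,B)$ is a *deformation*. *Equivalence* is the action of $C\in\mathbb D$ given by $(C\cdot A)_\gamma=(C\|\gamma)A_\gamma C^{-1}$ and $C\cdot B=CB$.

If $F$ is a modular form, then $(BF)|\gamma=A_\gamma(BF)$. The map $F\mapsto BF$ preserves products and first Rankin–Cohen brackets.

Keeping only the summands $n=2$ gives the *quadratic theory*. By (1), $\operatorname{ad}(Y^2p)$ acts in weight $l$ as $-(2p\,\partial_\tau+lp')$. So quadratic cocycles are exactly the cocycles of [KR], and quadratic deformations are universal families in their sense. Theorems 1–3 below also hold, with the same proofs, within the quadratic theory.

Let $\mathcal O^\infty\subset\mathcal O$ consist of the functions of at most polynomial growth as $\operatorname{Im}\tau\to\infty$ in each vertical strip. It is a ring containing $\mathbb C[\tau]$ and is closed under derivatives and primitives.

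Call $B\in\mathbb O$ *moderate at $\infty$* if the coefficients of $\log B$ lie in $\mathcal O^\infty$. Call $B$ *moderate* if $B\|\sigma$ is moderate at $\infty$ whenever $\sigma\infty$ is a cusp. The moderate elements form a group containing $\mathbb D$. A deformation is moderate if its section is.

Finally, a *potential* is an element $U(z,y)=\sum_{k\ge4}u_k(z)y^{k-2}$ of $\mathcal P_{\mathfrak m}$, where
$$\mathcal P=\bigoplus_{k\ge4}\mathcal O\,y^{k-2}\ \supset\ \mathcal M=\bigoplus_{k\ge4}M_k\,y^{k-2}.$$
We put $U|\sigma=\sum(u_k|_k\sigma)y^{k-2}$.

### 1.3. New results

Bol's lemma is the equivariant exact sequence
$$0\to V_n\to\mathcal O_{-n}\xrightarrow{\ \partial_\tau^{n+1}\ }\mathcal O_{n+2}\to0.\tag{2}$$
Our basic result is a nonlinear version for all $n\geq 2$ at once.

**Theorem 1 (nonlinear Bol lemma).** There is a surjection $\mathcal S:\mathbb O\to\mathcal P_{\mathfrak m}$ whose fibres are the cosets $\mathbb DB$. It satisfies $\mathcal S(B\|\sigma)=\mathcal S(B)|\sigma$ for all $\sigma\in \mathrm{SL}_2(\mathbb R)$. An element $B$ is moderate at $\infty$ if and only if $\mathcal S(B)$ has coefficients in $\mathcal O^\infty$.

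**Theorem 2 (classification).**

(a) The map $\mathcal S$ identifies equivalence classes of deformations with $\Gamma$-invariant potentials, and classes of moderate deformations with $\mathcal M_{\mathfrak m}$. Each $U\in\mathcal M_{\mathfrak m}$ has a canonical deformation $(A^U,B^U)$. Every moderate deformation is $C\cdot(A^U,B^U)$ for a unique pair $(C,U)$.

(b) A cocycle has at most one moderate section. In particular, the class of $A^U$ determines $U$.

(c) There are subspaces $N_k\subset M_k^{\rm an}$ on which the period map to $H^1(\Gamma,V_{k-2})$ is bijective. Fix such subspaces and a point $z_0\in\mathbb H$, and put $\mathcal N=\bigoplus_{k\geq4} N_ky^{k-2}$. Every cocycle is $C\cdot A^{U,z_0}$ for a unique $(C,U)\in\mathbb D\times\mathcal N_{\mathfrak m}$. Here $A^{U,z_0}_\gamma$ is the path-ordered exponential of $\operatorname{ad}U(z,X-zY)\,dz$ from $z_0$ to $\gamma^{-1}z_0$. In particular, every cocycle modulo $\mathfrak m^\nu$ lifts to $R$, and every cocycle has a section.

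For the next theorem, take $R=\mathbb C[[\rho_1,\dots,\rho_s]]$ and
$$U=\sum_{i=1}^s\rho_ih_i(z)y^{k_i-2},\qquad h_i\in M_{k_i},\quad k_i\ge4.\tag{3}$$
An iterated integral of forms $h_i(z)z^n\,dz$ is *critical* if $0\le n\le k_i-2$ in each factor.

**Theorem 3 (closed formulas and convergence).**

(a) The cocycle $A^U$ is an image of Brown's totally holomorphic cocycle. The section $B^U$ is given to all orders by (9) and (10) below. Its coefficients are polynomials over $\mathbb Q$ in $\tau$, the $h_i$ and their derivatives, and critical iterated integrals of the $h_i$.

(b) If the $h_i$ are cusp forms, then $A^U_\gamma X$ and $A^U_\gamma Y$ converge near $\mathbb C^2\times\{\rho=0\}$, and $B^UF$ converges near $\mathcal L\times\{\rho=0\}$ for every $F\in\mathcal A$. If moreover all $k_i=4$, then $A^U_\gamma$ is entire in $\rho$. The cocycles $A^{U,z_0}$ converge in the same sense for arbitrary $h_i\in M^{\rm an}_{k_i}$.

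**Theorem 4.** Bogo's deformation equals $B^U$ to all orders, with $U$ as in (3) for the basis (12) of $S_4$.

**Theorem 5 (non-critical L-values).** Let $\Gamma=\mathrm{SL}_2(\mathbb Z)$ and let $k\ge12$ be even. Put $R=\mathbb C[\rho_1,\rho_2]/(\rho_1^2,\rho_2^2)$ and
$$U=\rho_1E_4\,y^2+\rho_2E_k\,y^{k-2},$$
where the Eisenstein series have constant term 1. There is a cocycle $o$ with values in $V_{k-2}$ such that $A^U$ is equivalent to $\overline{A^U}\,e^{\rho_1\rho_2o}$. The class $[o]\in H^1(\Gamma,V_{k-2})$ depends only on the equivalence class of $A^U$. For every normalised Hecke eigenform $f\in S_k$, with the pairing (13),
$$\langle[o],f\rangle=\frac{480\,k!}{(k-1)(2\pi i)^{k+1}}\cdot\frac{L(f,k+1)\,L(f,k-2)}{\zeta(k)}\ne0.$$

Theorem 2 extends Theorems A and C of [KR] from weight 4 to all weights $k\geq4$, with an explicit universal cocycle and unique parameters. It also explains why totally holomorphic periods arise: up to equivalence, the $A^U$ are the only cocycles with a moderate section. Theorem 3 extends their Theorem B. For $\mathrm{SL}_2(\mathbb Z)$ their totally holomorphic family is trivial, since $S_4=0$, whereas ours has infinitely many independent directions.

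In the quadratic theory $\mathcal S$ is a Schwarzian derivative, and Theorem 1 is a formal version of the classical theory of projective structures [G]. The Rankin–Selberg method used for Theorem 5 is Brown's [Br, §9]. He found non-critical values in double Eisenstein integrals; what is new in Theorem 5 is their role in a deformation invariant.

## 2. Proof of Theorem 1

All our constructions commute with reduction modulo powers of $\mathfrak m$. In §§2–3 we may therefore assume $\mathfrak m^{\nu+1}=0$ and argue by induction on $\nu$, the case $\nu=0$ being trivial. Put $J=\mathfrak m^\nu$. The kernel of reduction of $\mathbb O$ modulo $J$ is central, and consists of the elements $e^K=1+\operatorname{ad}K$ with $K\in\mathfrak o\otimes J$.

**Lemma 6.** The map $T\mapsto(TX,TY)$ is a bijection from $\mathbb O$ onto the pairs $(X+\alpha,Y+\beta)$ such that
$$\alpha,\beta\in\Big(\bigoplus_{n\ge1}\mathcal O_{-n}\Big)_{\mathfrak m},\qquad\{X+\alpha,Y+\beta\}=1.$$
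Moreover,
$$TF=\sum_{a,b\ge0}\frac{\alpha^a\beta^b}{a!\,b!}\partial_X^a\partial_Y^bF,\qquad T^{-1}F=\sum_{a,b\ge0}\frac{(-1)^{a+b}}{a!\,b!}\partial_X^a\partial_Y^b(\alpha^a\beta^bF).\tag{4}$$

The second formula is the Abhyankar–Gurjar inversion formula for Jacobian 1 (see [BCW]).

*Proof.* The pair $(TX,TY)$ has the stated form because $T$ preserves the bracket and does not lower homogeneous degrees.

Both sides of the first formula are differential operators applied to $F$. They agree on polynomials because $T$ is an algebra homomorphism, so they are equal. This proves injectivity.

Transposition of differential operators fixes functions, negates $\partial_X$ and $\partial_Y$, and reverses products. It sends $\operatorname{ad}K=K_X\partial_Y-K_Y\partial_X$ to $-\operatorname{ad}K$, and hence $T$ to $T^{-1}$. This gives the second formula.

For surjectivity, use induction to choose $T$ with $X+\alpha=TX+\phi$ and $Y+\beta=TY+\psi$, where $\phi,\psi$ have coefficients in $J$. The bracket condition gives $\phi_X+\psi_Y=0$. Let $\phi_n,\psi_n$ be the components of homogeneous degree $n$, and put
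$$K=\sum_{n\ge1}\frac{X\psi_n-Y\phi_n}{n+1}\in\mathfrak o\otimes J.$$
Euler's identity gives $K_X=\psi$ and $K_Y=-\phi$. Thus $\{K,X\}=\phi$ and $\{K,Y\}=\psi$, and $e^KT$ has the required values. ∎

For a potential $U$, put $H_z=U(z,X-zY)\in\mathfrak d_{\mathfrak m}$. A *frame* for $U$ is a family $I(z)=e^{L(z)}\in\mathbb D$, with $L\in(\mathcal O\otimes\mathfrak d)_{\mathfrak m}$, such that
$$I'(z)=(\operatorname{ad}H_z)\,I(z).\tag{5}$$
This equation is equivalent to
$$L'=\frac{\operatorname{ad}L}{\exp(\operatorname{ad}L)-1}H_z=H_z-\tfrac12\{L,H_z\}+\cdots,\tag{6}$$
which is solved order by order by taking primitives. So there is a unique frame with any given value at $z_0$. The frames for $U$ are the $IC$ with $C\in\mathbb D$.

In the coordinates $y=X-zY$ and $y'=-Y$, the functions $I(z)X$ and $I(z)Y$ are first integrals of
$$y''=\partial_yU(z,y).$$
Our cocycles will be the nonlinear monodromy of this equation.

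Let $\operatorname{ev}:\mathcal O\otimes\mathbb C[X,Y]\to\mathcal A$ be the ring homomorphism that sets $z=X/Y$. The key point is that $H_z$ vanishes to second order on the locus $z=X/Y$.

**Proposition 7.** For each frame $I$ there is a unique $W_I\in\mathbb O$ such that $W_Ip=\operatorname{ev}(I(z)p)$ for all polynomials $p$. Furthermore:

(i) $W_{IC}=W_IC$ for $C\in\mathbb D$.

(ii) The family $(I\|\sigma)(z):=I(\sigma z)\|\sigma$ is a frame for $U|\sigma$, and $W_{I\|\sigma}=W_I\|\sigma$.

(iii) The map $(U,I)\mapsto W_I$ is a bijection onto $\mathbb O$.

(iv) $W_I$ is moderate at $\infty$ if and only if $U$ has coefficients in $\mathcal O^\infty$.

*Proof.* By the chain rule,
$$\operatorname{ev}(\partial_zP)=0\quad\Longrightarrow\quad\partial_X\operatorname{ev}P=\operatorname{ev}\partial_XP\ \text{ and }\ \partial_Y\operatorname{ev}P=\operatorname{ev}\partial_YP.\tag{7}$$
For $P=I(z)p$ we have $\partial_zP=\{H_z,P\}$. This is divisible by $X-zY$, because $H_z$ is divisible by $(X-zY)^2$. So (7) applies, and
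$$\{\operatorname{ev}(IX),\operatorname{ev}(IY)\}=\operatorname{ev}\{IX,IY\}=1.$$
Lemma 6 gives a unique $W_I$ with the required values on $X$ and $Y$. Multiplicativity gives the required values on all polynomials. Part (i) follows at once.

(ii) For $\sigma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ we have
$$(X-\sigma(z)Y)|\sigma=\frac{X-zY}{cz+d},\qquad d(\sigma z)=\frac{dz}{(cz+d)^2}.$$
Hence $I\|\sigma$ satisfies (5) for $U|\sigma$. Since $\tau\circ\sigma=\sigma\tau$, the map $\operatorname{ev}$ is equivariant for the simultaneous action on $z$ and $(X,Y)$. Therefore $W_{I\|\sigma}p=(W_I(p|\sigma^{-1}))|\sigma$.

(iii) Parametrise the pairs $(U,I)$ by $U$ and $c=\log I(z_0)$. Changing $(U,c)$ by $(\delta U,\delta c)\in(\mathcal P\oplus\mathfrak d)\otimes J$ multiplies $I(z)$ by $e^{K(z)}$, where
$$K(z)=\delta c+\int_{z_0}^z\delta U(t,X-tY)\,dt.\tag{8}$$
Since $\operatorname{ev}\partial_zK=0$, (7) gives $\operatorname{ev}\{K,p\}=\{\operatorname{ev}K,p\}$. So $W_I$ is multiplied by $e^{\operatorname{ev}K}$.

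In degree $n$, the map $(\delta U,\delta c)\mapsto\operatorname{ev}K$ is the tensor product with $J$ of
$$\mathcal O\oplus V_n\to\mathcal O_{-n},\qquad(u,c)\mapsto Y^n\Big(c(\tau,1)+\int_{z_0}^\tau u(t)(\tau-t)^n\,dt\Big).$$
This is bijective by Taylor's formula with integral remainder. Thus $(U,I)\mapsto W_I$ is bijective between corresponding fibres of reduction modulo $J$. Induction proves (iii).

(iv) Lemma 6, the construction of $W_I$ and the proof of (iii) use only that $\mathcal O$ is a ring of holomorphic functions containing $\mathbb C[\tau]$ and closed under derivatives and primitives. They therefore hold with $\mathcal O^\infty$ in place of $\mathcal O$. The resulting bijection is the restriction of the one in (iii), which proves (iv). ∎

For $B\in\mathbb O$, write $B^{-1}=W_I$ and define $\mathcal S(B)$ to be the potential of $I$. By (iii) this is well defined and surjective, and by (i) its fibres are the cosets $\mathbb DB$. Parts (ii) and (iv) give the remaining assertions of Theorem 1. ∎

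## 3. Proof of Theorem 2

**(a)** An element $B$ is a section of some cocycle exactly when $(B\|\gamma)B^{-1}\in\mathbb D$ for all $\gamma\in\Gamma$; the cocycle relation is then automatic. By Theorem 1, this holds exactly when $U=\mathcal S(B)$ is $\Gamma$-invariant.

Also by Theorem 1, $B$ is moderate exactly when $U|\sigma$ has coefficients in $\mathcal O^\infty$ for every cusp $\sigma\infty$. For invariant $U$ this means $U\in\mathcal M_{\mathfrak m}$.

If $I$ is a frame for an invariant $U$, then so is $I\|\gamma$. By Proposition 7(i) and (ii), the associated deformation is
$$A_\gamma=(I\|\gamma)^{-1}I,\qquad B=W_I^{-1}.$$

It remains to choose a canonical frame for $U\in\mathcal M_{\mathfrak m}$. Choose $a>0$ with $\left(\begin{smallmatrix}1&a\\0&1\end{smallmatrix}\right)\in\Gamma$, and put $q=e^{2\pi iz/a}$. Let $\mathcal Q$ be the ring of finite sums $\sum_jz^jg_j(q)$, with each $g_j$ holomorphic on the unit disc. It is closed under primitives, and the constant term $\operatorname{ct}=g_0(0)$ is a ring homomorphism $\mathcal Q\to\mathbb C$.

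By (6), every frame $I$ for $U$ has coefficients in $\mathcal Q$, and $\operatorname{ct}I=e^{\operatorname{ct}L}\in\mathbb D$. Thus $I^U=I\,(\operatorname{ct}I)^{-1}$ is the unique frame with constant term 1. Let $(A^U,B^U)$ be its deformation. Every $B$ with $\mathcal S(B)=U$ is $CB^U$ for a unique $C\in\mathbb D$.

**(b)** If $B$ and $B'$ are moderate sections of one cocycle, then $B^{-1}B'$ is invariant and moderate. The coefficients of its logarithm lie in the spaces $M_{-n}$ with $n\ge2$, which are zero. Hence $B=B'$.

If $A^{U'}=C\cdot A^U$, it follows that $B^{U'}=CB^U$. Applying $\mathcal S$ gives $U'=U$.

**(c)** The period map sends $u\in M^{\rm an}_{n+2}$ to the class of
$$\gamma\mapsto\int_{z_0}^{\gamma^{-1}z_0}u(t)(X-tY)^n\,dt.$$
Up to a nonzero scalar, this is the connecting map of (2). To show that it is surjective, it suffices to show $H^1(\Gamma,\mathcal O_{-n})=0$.

Choose a torsion-free subgroup $\Gamma'$ of finite index. Restriction to $\Gamma'$ is injective on $H^1$. The group $H^1(\Gamma',\mathcal O_{-n})$ is the first cohomology of a line bundle on $\Gamma'\backslash\mathbb H$. It vanishes because this Riemann surface is non-compact [F, §§26, 30]. So the spaces $N_k$ exist.

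The lattice $\Gamma$ is finitely generated, and $\mathfrak d^\Gamma=0$ by Zariski density. Therefore the linear map
$$\mathfrak d\oplus\mathcal N\to Z^1(\Gamma,\mathfrak d),\qquad(c,U)\mapsto\Big(\gamma\mapsto c|\gamma-c+\int_{z_0}^{\gamma^{-1}z_0}U(t,X-tY)\,dt\Big)$$
is bijective. Call it $\Pi$.

Take the frame with $I(z_0)=1$. Evaluating $(I\|\gamma)^{-1}I$ at $\gamma^{-1}z_0$ shows that its cocycle is $I(\gamma^{-1}z_0)=A_\gamma^{U,z_0}$. By (8), changing $(\log C,U)$ by $x\in(\mathfrak d\oplus\mathcal N)\otimes J$ multiplies $C\cdot A^{U,z_0}$ by $e^{\Pi(x)}$.

Now let $A$ be any cocycle. By induction, its reduction modulo $J$ comes from a unique pair. Lift that pair arbitrarily. The resulting cocycle differs from $A$ by $e^a$ for a unique $a\in Z^1(\Gamma,\mathfrak d)\otimes J$. Since $\Pi$ is bijective, exactly one lift gives $A$.

Cocycles lift because the parameters $(C,U)$ do, and $CW_I^{-1}$ is a section of $C\cdot A^{U,z_0}$. ∎

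## 4. Proof of Theorem 3

**(a)** Put $\Lambda_z(\varnothing)=1$. For modular forms $g_1,\dots,g_r$, define $\Lambda_z(g_1,\dots,g_r;n_1,\dots,n_r)\in\mathcal Q$ to have constant term 0 and derivative
$$-g_1(z)z^{n_1}\Lambda_z(g_2,\dots,g_r;n_2,\dots,n_r).$$
For cusp forms these are the iterated integrals from $z$ to $i\infty$ of [M] and [KR]. In general they are the regularised integrals of [Br].

For $0\le n\le k_i-2$ put
$$D_{i,n}=(-1)^{n+1}\binom{k_i-2}{n}\operatorname{ad}(X^{k_i-2-n}Y^n).$$
Then $\operatorname{ad}H_z=-\sum_{i,n}\rho_ih_i(z)z^nD_{i,n}$. It follows that
$$I^U(z)=\sum_{r\ge0}\ \sum_{\substack{i_1,\dots,i_r\\0\le n_j\le k_{i_j}-2}}\rho_{i_1}\cdots\rho_{i_r}\,\Lambda_z(h_{i_1},\dots,h_{i_r};n_1,\dots,n_r)\,D_{i_1,n_1}\cdots D_{i_r,n_r},\tag{9}$$
because the right side solves (5) and has constant term 1.

The series (9) is the image of Brown's generating series $\mathbf I$ under the equivariant algebra homomorphism
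$$\mathbf a_{h_i}\otimes p\mapsto-(2\pi i)^{1-k_i}\rho_i\operatorname{ad}p,$$
where $\mathbf a_{h_i}$ is the noncommuting symbol attached to $h_i$. Brown's cocycle is $(\mathbf I(\gamma z)|\gamma)^{-1}\mathbf I(z)$, so its image is $A^U_\gamma$. For cusp forms of weight 4, this is the cocycle of [KR, Theorem B] after rescaling the $\rho_i$.

By Lemma 6, the section is
$$\boxed{\,B^UF=\sum_{a,b\ge0}\frac{(-1)^{a+b}}{a!\,b!}\,\partial_X^a\partial_Y^b\big(\alpha^a\beta^bF\big),\qquad\begin{aligned}\alpha&=\operatorname{ev}(I^UX)-X,\\ \beta&=\operatorname{ev}(I^UY)-Y.\end{aligned}\,}\tag{10}$$
Let $\mathcal K$ be the $\mathbb Q$-algebra generated by $\tau$, the $h_i$ and their derivatives, and the critical $\Lambda_\tau$. It is closed under $\partial_\tau$, so $\mathcal K[Y^{\pm1}]$ is closed under $\partial_X$ and $\partial_Y$. By (9), it contains the coefficients of $\alpha$ and $\beta$. Formula (10) now proves (a).

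For example, for $g$ of weight $l$,
$$B^Ug=g-\sum_i\rho_i\big((k_i-2)\tilde h_ig'+l\tilde h_i'g\big)+O(\rho^2),\qquad\tilde h_i=\int_\tau^{i\infty}h_i(z)(\tau-z)^{k_i-2}dz.$$
If $\rho_i$ is given weight $k_i-4$, then $B^U$ preserves weights.

**(b)** Let $\|p\|$ be the sum of the absolute values of the coefficients of a polynomial $p$. A check on monomials gives
$$\|\{p,\tilde p\}\|\le\deg p\,\deg\tilde p\,\|p\|\,\|\tilde p\|.$$
Put $d=\max_ik_i-2$, $|\rho|=\max_i|\rho_i|$, and
$$\mu(z)=d\int_z^{i\infty}\sum_i|h_i(t)|(1+|t|)^d\,|dt|,$$
where the path is vertical. For cusp forms, $\mu$ is locally bounded on $\mathbb H$ and finite at every real cusp.

The part of $I^U(z)X$ of degree $r$ in $\rho$ is the integral of $\pm\operatorname{ad}H_{t_1}\cdots\operatorname{ad}H_{t_r}X$ over an ordered simplex. Its degree in $X,Y$ is at most $1+r(d-2)$. Its norm is at most
$$\frac{(|\rho|\mu(z))^r}{r!}\prod_{j=0}^{r-1}\big(1+j(d-2)\big)\le\big(d\,|\rho|\,\mu(z)\big)^r.$$
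The same bounds hold for $I^U(z)Y$. For $M\ge1$, both series therefore converge locally uniformly where $|X|,|Y|\le M$ and $d|\rho|\mu(z)M^{d-2}<1$. If $d=2$, the product equals 1, and they converge for all $\rho$.

If $\gamma$ fixes $\infty$, then $A_\gamma^U=1$. Otherwise, let $z$ tend vertically to $\gamma^{-1}\infty$. Then $I^U(\gamma z)\to1$, so $A_\gamma^U=I^U(\gamma^{-1}\infty)$. This proves the assertions about $A^U$.

Setting $z=X/Y$ shows that $\Phi_\rho=(X+\alpha,Y+\beta)$ is holomorphic near $\mathcal L\times\{0\}$. Also $\Phi_0$ is the identity. By (4) and the inverse function theorem, $B^UF$ is the Taylor series of the holomorphic function $F\circ\Phi_\rho^{-1}$.

For $A^{U,z_0}_\gamma$, apply the same estimate on the segment from $z_0$ to $\gamma^{-1}z_0$. ∎

## 5. Weight four

### 5.1. The Schwarzian

Let $U=u(z)y^2$. Then a frame in the quadratic theory preserves linear forms. For a linear form $p$, write $I(z)p=a(z)(X-zY)+\eta(z)Y$. Equation (5) becomes
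$$a=\eta',\qquad\eta''=2u\eta.$$
Thus $W_IX=Y\eta_1(\tau)$ and $W_IY=Y\eta_2(\tau)$ for two solutions $\eta_1,\eta_2$. By (4), in weight $l$,
$$W_Ig=\eta_2^{-l}\,(g\circ w),\qquad w=\eta_1/\eta_2.\tag{11}$$
The Schwarzian derivative of $w$ is $-4u$.

Suppose $u$ has cuspidal coefficients. For the canonical frame, the coefficients of $\eta_1-\tau$ and $\eta_2-1$ tend to 0 at $i\infty$. This condition characterises $\eta_1$ and $\eta_2$. Indeed, the lowest-order term in $\rho$ of a nonzero solution is an affine function of $\tau$, so it cannot tend to 0.

### 5.2. Proof of Theorem 4

We recall Bogo's construction [Bo, §§1–2]. Suppose $\Gamma\backslash\mathbb H$ is a sphere with $n\geq4$ punctures, uniformised without elliptic points. The punctures are $\infty$ and the roots of a monic polynomial $P$ with $P(0)=0$. Consider
$$\mathsf L_\rho=\frac d{dt}P(t)\frac d{dt}+Q(t)+\sum_{i=0}^{n-4}\rho_it^i,$$
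where $\mathsf L_0$ is the uniformising operator. So $\rho$ is measured from the Fuchsian value.

Let $y_\rho=1+O(t)$ and $\hat y_\rho=y_\rho\log t+O(t)$ be the Frobenius solutions. For a constant $\lambda$, the Hauptmodul $t(\tau)$ satisfies $(\hat y_0/y_0)(t(\tau))=2\pi i\tau+\lambda$. Put $f=y_0(t(\tau))$. Bogo defines $t_\rho$ and $f_\rho$ by
$$(\hat y_\rho/y_\rho)(t_\rho(\tau))=2\pi i\tau+\lambda,\qquad f_\rho=y_\rho(t_\rho).$$
He deforms a form $g=f^lp(t)$ of weight $l$ to $g_\rho=f_\rho^{\,l}\,p(t_\rho)$.

Primes denote $d/d\tau$. The Wronskian identity for $\mathsf L_0$ says that $P(t)f^2/t'$ is a nonzero constant. Hence, for any function $\eta$,
$$\mathsf L_0(f\eta)=\frac1f\frac d{dt}\Big(Pf^2\frac{d\eta}{dt}\Big)=\frac{Pf}{t'^2}\,\eta''.$$
So $\mathsf L_\rho(f\eta)=0$ is equivalent to $\eta''=2u\eta$, where
$$u=\sum_{i=0}^{n-4}\rho_ih_i,\qquad h_i=-\frac{t^i\,t'^2}{2P(t)}.\tag{12}$$
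The $t^i\,dt^2/P(t)$ form a basis of the quadratic differentials that are holomorphic off the punctures and have at most simple poles there. Therefore the $h_i$ form a basis of $S_4$.

Consider the solutions
$$\eta_1=\frac{(\hat y_\rho-\lambda y_\rho)(t(\tau))}{2\pi if},\qquad\eta_2=\frac{y_\rho(t(\tau))}f.$$
At $\rho=0$ they equal $\tau$ and 1. All their other coefficients are $O(t\log t)$ at $i\infty$. By §5.1, they belong to the canonical frame.

With $w=\eta_1/\eta_2$ we have $(\hat y_\rho/y_\rho)(t(\tau))=2\pi iw(\tau)+\lambda$. Hence $t_\rho\circ w=t$ and $f_\rho\circ w=f\eta_2$. By (11), $W_Ig_\rho=g$, that is, $g_\rho=B^Ug$. This identity of power series in $\rho$ holds for large $\operatorname{Im}\tau$, and its right side continues each coefficient to $\mathbb H$. ∎

### 5.3. Two corrections to [KR]

**Uniqueness needs a growth condition.** Sections in [KR] are only required to be holomorphic on $\mathbb H$, and such sections are not unique. For $\Gamma\subset\mathrm{SL}_2(\mathbb Z)$, the element $K=Y^2E_4E_6/\Delta$ is invariant. So $B$ and $Be^{\rho_1K}$ are distinct sections of the same cocycle. Theorem 2(b) is the corrected statement.

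**The non-critical integrals cancel.** Take $U=-\rho hy^2$ with $h\in S_4$. In weight 0, write
$$B^U=\exp\big((b_1\rho+b_2\rho^2+\cdots)\partial_\tau\big).$$
The Schwarzian of $\exp(\xi\partial_\tau)\tau$ is $\xi'''+\frac12\xi\xi''''+\xi'\xi'''$, up to terms of order three in $\xi$. Apply this with $\xi=-b_1\rho-b_2\rho^2-\cdots$. By §5.1 the result is $4\rho h$. Using $\tilde h'''=-2h$ and decay at $i\infty$, we obtain
$$b_1=2\tilde h,\qquad b_2=\int_\tau^{i\infty}(2h'\tilde h+4h\tilde h')(z)\,(z-\tau)^2\,dz.$$
Integration by parts gives
$$b_2=-4\int_\tau^{i\infty}\!\!\int_z^{i\infty}h(z)h(t)\,(z-\tau)(t-z)(t-\tau)\,dt\,dz.$$
The kernel has degree 2 in each variable, so only critical integrals occur.

The proof of [KR, Lemma 3.17] has $-2h'\tilde h$ in place of $2h'\tilde h$. That sign produces the term $\Lambda_\tau(h,h;3,0)$ on which the last assertion of their Theorem B rests. By Theorem 3(a), non-critical integrals are not needed at any order.

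## 6. Proof of Theorem 5

Complex conjugation acts on coefficients and fixes $X,Y,\rho_1,\rho_2$. On $V_n$-valued functions and forms on $\mathbb H$, the group $\Gamma$ acts simultaneously on $z$ and $(X,Y)$. Write $z=x+iv$ and $\ell=X-zY$.

**The pairing.** A closed invariant $V_{k-2}$-valued 1-form $\theta=d\Theta$ defines the class $[\theta]$ of the cocycle $\gamma\mapsto\Theta-\Theta|\gamma$. By the Eichler–Shimura isomorphism, every class comes from such a form with polynomial growth at $i\infty$. For these forms put
$$\langle[\theta],f\rangle=\int_{\Gamma\backslash\mathbb H}\theta(\bar z,1)\wedge\overline{f(z)}\,d\bar z,\tag{13}$$
where $(\bar z,1)$ is substituted for $(X,Y)$. The integrand is invariant.

If $\Theta$ is itself invariant and of polynomial growth, the integrand is $d\big(\Theta(\bar z,1)\bar f\,d\bar z\big)$. The integral then vanishes by Stokes' theorem. So (13) depends only on the class.

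**Eisenstein primitives.** Let $(n_1,n_2)=(2,k-2)$. For $j=1,2$, put $\omega_j=E_{n_j+2}(z)\ell^{n_j}dz$ and
$$\varepsilon_j=\int_{\bar z}^z(X-tY)^{n_j}dt=\frac{2iv}{n_j+1}\sum_{a+b=n_j}\ell^a\bar\ell^{\,b}.$$
The function $\varepsilon_j$ is invariant under the stabiliser $\Gamma_\infty$ of $\infty$. Define
$$G_j=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}\varepsilon_j|\gamma.$$
If $\gamma$ has bottom row $(c,d)$, it multiplies the term indexed by $(a,b)$ by $(cz+d)^{-a-1}(c\bar z+d)^{-b-1}$. Since $n_j+2\ge4$, the series converges absolutely and locally uniformly, with a majorant of polynomial growth at $i\infty$.

The function $G_j$ is invariant. Summing the translates of $d\varepsilon_j=\ell^{n_j}dz-\bar\ell^{\,n_j}d\bar z$ gives
$$dG_j=\omega_j-\bar\omega_j.$$

**The class $[o]$.** Put $\omega=\rho_1\omega_1+\rho_2\omega_2$, $G=\rho_1G_1+\rho_2G_2$, $I=I^U$ and $\tilde I=e^{-G}I$. Since $G$ is invariant, $(\tilde I\|\gamma)^{-1}\tilde I=A^U_\gamma$. Since $\mathfrak m^3=0$,
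$$d\tilde I\,\tilde I^{-1}=\operatorname{ad}\big(-dG+\tfrac12\{G,dG\}+\omega-\{G,\omega\}\big)=\operatorname{ad}(\bar\omega+\rho_1\rho_2\theta),$$
where
$$\theta=-\tfrac12\big(\{G_1,\omega_2+\bar\omega_2\}+\{G_2,\omega_1+\bar\omega_1\}\big).$$
This form is invariant, has values in $V_{k-2}$, and has polynomial growth.

We also have $d\bar I=(\operatorname{ad}\bar\omega)\bar I$. Hence $d(\bar I^{-1}\tilde I)=\rho_1\rho_2\operatorname{ad}\theta$. It follows that $\tilde I=\bar I\,C\,e^{\rho_1\rho_2\Theta}$, with $C\in\mathbb D$ constant and $d\Theta=\theta$. Therefore
$$(C\cdot A^U)_\gamma=\overline{A^U_\gamma}\;e^{\rho_1\rho_2(\Theta-\Theta|\gamma)}.$$
So $o$ exists, and $[o]=[\theta]$.

Suppose $C'$ is an equivalence between $\overline{A^U}e^{\rho_1\rho_2o}$ and $\overline{A^U}e^{\rho_1\rho_2o'}$. The linear terms of $\log C'$ are then $\Gamma$-invariant, hence zero. Thus $C'=e^{\rho_1\rho_2c}$, and $o'-o$ is a coboundary. Replacing $A^U$ by an equivalent cocycle also replaces its conjugate by an equivalent cocycle. Since $e^{\rho_1\rho_2o}$ is central, $[o]$ depends only on the class of $A^U$.

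**Evaluation.** Only the $dz$-part of $\theta$ contributes to (13). The $dz$-part of $d\{G_1,G_2\}$ is $\{G_1,\omega_2\}-\{G_2,\omega_1\}$, and this exact form pairs to zero. The two terms of $\theta$ therefore contribute equally.

The majorant above and the exponential decay of $f$ allow us to unfold $G_2$. This gives
$$\langle[o],f\rangle=-\int_{\Gamma_\infty\backslash\mathbb H}\{\varepsilon_2,\ell^2\}(\bar z,1)\,E_4\,\bar f\,dz\wedge d\bar z.$$
We have $\{\bar\ell,\ell\}=-2iv$. At $(X,Y)=(\bar z,1)$, we have $\bar\ell=0$ and $\ell=-2iv$. So only the term $b=1$ of $\varepsilon_2$ survives, and
$$\{\varepsilon_2,\ell^2\}(\bar z,1)=-\frac{2(2iv)^k}{k-1}.$$

Write $f=\sum a(m)q^m$; the coefficients are real. Using $dz\wedge d\bar z=-2i\,dx\wedge dv$ and $E_4=1+240\sum\sigma_3(m)q^m$, we get
$$\langle[o],f\rangle=-\frac{2(2i)^{k+1}}{k-1}\int_0^\infty\!\!\int_0^1v^kE_4\bar f\,dx\,dv=\frac{480\,k!}{(k-1)(2\pi i)^{k+1}}\sum_{m\ge1}\frac{\sigma_3(m)a(m)}{m^{k+1}}.$$
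The series converges absolutely, because $a(m)=O(m^{k/2})$ and $k\ge12$.

Rankin's identity [S, Lemma 1] states that
$$\sum_{m\ge1}\frac{\sigma_3(m)a(m)}{m^s}=\frac{L(f,s)\,L(f,s-3)}{\zeta(2s-k-2)}.$$
Taking $s=k+1$ gives the stated formula. Both $k+1$ and $k-2$ exceed $k/2+1$. So both $L$-values are given by absolutely convergent Euler products and are nonzero. ∎
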